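\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\def\eps{\varepsilon}
\def\E{{\sf E}}
\def\Prob{{\sf P}}
\def\ind{\mathbb{I}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}

\begin{document}
\title{Generalized Error Exponents for Universal Hypothesis Testing with an Arbitrary Null Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of testing, from $n$ samples, a distribution $p$ on $m$ symbols against all distributions at total variation distance at least $\eps$. Huang and Meyn found the optimal error exponents when $p$ is uniform, $\eps$ is fixed and $\sqrt m\ll n\ll m$. Here $p$, $n$, $m$ and $\eps$ are arbitrary, except that $\eps$ stays away from $1$. We prove the following.

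(i) Whenever the error tends to zero, one single-letter program gives the optimal trade-off between the exponents of false alarm and missed detection. It also gives the sample complexity within a factor $1+o(1)$, uniformly in $p$ and $\eps$.

(ii) The normalization that replaces $n^2/m$ is an explicit functional of $(p,n,\eps)$. This determines the instance-optimal sample complexity of identity testing up to constants, with the same $\eps$ in the upper and lower bounds.

(iii) The program is solved for uniform $p$ with $n\asymp m/\eps^2$ and $\eps\to0$, and for non-uniform $p$ in the small sample case.
\end{abstract}

\section{Introduction}

This paper asks how fast the error of the best goodness-of-fit test decays when the alphabet is large. As an example, suppose that $n$ observations are sorted into $m$ cells, and that the null hypothesis gives cell $j$ probability $p_j$. If the cells can be chosen freely, they can be made equiprobable. Often they are given in advance, as with words, species or histogram bins of equal width. A few cells then receive many observations while most receive none, so the same data set is a large sample for some cells and a small sample for others.

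Let $P_F$ be the probability of false alarm, and let $P_M$ be the worst-case probability of missed detection over alternatives at distance at least $\eps$. For uniform $p$, fixed $\eps$ and $\sqrt m\ll n\ll m$, Huang and Meyn \cite{HM} showed that $\log P_F$ and $\log P_M$ should be normalized by $n^2/m$, and they found the exact region of achievable limits. They asked for an analysis that covers large and small samples together, and for the normalization and the exponents when $p$ is not uniform. We answer both questions.

\subsection{Related work}

Earlier results differ in the nulls they allow, and in whether they give the order of the exponent or its exact value. First let $p$ be uniform.
\begin{enumerate}[a)]
\item The number of samples needed for error $\delta$ has order $(\sqrt{m\log(1/\delta)}+\log(1/\delta))/\eps^2$ \cite{DGPP}. See \cite{Pan} for constant $\delta$ and \cite{Kim} for unequal errors.
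\item Gupta and Price \cite{GP} studied constants as $\eps,\delta\to0$. They showed that $(1+o(1))\sqrt{m\log(1/\delta)}/\eps^2$ samples suffice when $n\ll m/\eps^2$ and $m\ge C\log n$, and they found the optimal constant when $n\gg m/\eps^2$. They left the case $n\asymp m/\eps^2$ open.
\item Kipnis \cite{Kip} found the limiting minimax risk in the central limit regime, where the risk does not vanish.
\end{enumerate}
Next let $p$ be general.
\begin{enumerate}[a)]
\item For fixed $p$ and $\eps$, the optimal exponents are due to Hoeffding \cite{Hoe}.
\item For constant $\delta$, Valiant and Valiant \cite{VV} bounded the sample complexity in terms of a truncated $2/3$-norm of $p$; see also \cite{CC}. Such bounds match only after $\eps$ is changed by a constant factor. At a given $\eps$ their ratio can be arbitrarily large, and Canonne \cite{Can} posed the problem of closing this gap.
\item The closest work is by Dang, McKelvie, Valiant and Wang \cite{DMVW}. They optimize Chernoff bounds over separable statistics and obtain statistics of $\log\cosh$ type. They prove optimality for $\max\{P_F,P_M\}$ when the sample size is Poisson, $\eps$ is fixed, and each symbol of a fixed distribution is split into $s\to\infty$ equal parts, with $n$ proportional to $s$. Thus $n\asymp m$ and the exponent has order $n$. An extension to a fixed sample size is outlined there but not proved.
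\end{enumerate}
We know of no earlier converse that is exact uniformly in $p$.

\subsection{Our contributions}
\begin{enumerate}
\item Theorems~\ref{t:ach} and~\ref{t:conv} determine the region of generalized error exponents for every sequence of problems with $\eps$ bounded away from $1$. The sample size is not Poissonized, and the normalization may diverge arbitrarily slowly.
\item Theorem~\ref{t:norm} identifies the normalization. It answers the question of \cite{Can} for $\eps$ bounded away from $1$, and does so at every confidence level.
\item Theorem~\ref{t:crit} evaluates the exponents in the regime left open in \cite{GP}. Theorem~\ref{t:small} extends the formulae of \cite{HM} to non-uniform nulls. For nearly uniform nulls, \cite{HM} showed only that the exponents are positive.
\end{enumerate}

\subsection{Overview of the approach}

For a fixed alphabet, an error occurs when the empirical distribution is plausible under both the null and some alternative. We replace the empirical distribution by a \emph{plan}. For each symbol, a plan specifies the joint law of an alternative mean and an observed count. The constraints on the alternative and on the sample size are imposed only in expectation.

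Achievability follows from a separating hyperplane and the conditioning argument of Csisz\'ar \cite{Csi}. The converse draws the alternative from a product prior, as in \cite{Pan,IS,DMVW}. The new difficulty is that the constraints must then hold exactly. The sample complexity can be extremely sensitive to $\eps$, so we cannot afford even a small relative change in $\eps$. We show instead that margins in the constraints can be bought cheaply wherever they are needed, except on rare symbols. There we use Feige's inequality \cite{Fei}.

\subsection{Organization of the paper}

Section~\ref{s:model} defines plans, and Section~\ref{s:main} states the main results. Section~\ref{s:norm} gives the normalization, and Section~\ref{s:expl} evaluates the exponents in two regimes. Section~\ref{s:conc} discusses limitations. The theorems are proved in the appendices.

\section{Models and Preliminaries}\label{s:model}

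We observe $n$ i.i.d.\ samples in $[m]$. The null distribution satisfies $p_1\ge\dots\ge p_m\ge0$, and the set of alternatives is $\cQ=\{q: d_{TV}(q,p)\ge\eps\}$. For a test $\phi$, which may be randomized, let
\[
P_F=\Prob_p\{\phi=1\},\qquad P_M=\sup_{q\in\cQ}\Prob_q\{\phi=0\}.
\]
Let $P_e^*=\inf_\phi\max\{P_F,P_M\}$, and let $n^*(p,\eps,\delta)$ be the least $n$ with $P_e^*\le\delta$. A statistic is \emph{separable} if it is a sum over $j$ of a function of the count of symbol $j$. The following is assumed throughout.

\begin{assumption}\label{a:eps}
The set $\cQ$ is not empty, and $0<\eps\le1-\gamma$ for a fixed $\gamma>0$.
\end{assumption}

Positive constants $c,C$, and those implicit in $\asymp$, depend only on $\gamma$ unless stated otherwise. They may change from line to line. Taking $q$ at distance exactly $\eps$ shows that every test satisfies
\begin{equation}\label{e:triv}
P_F+P_M\ge\Big(\sum_j\min\{p_j,q_j\}\Big)^n=(1-\eps)^n .
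\end{equation}

Put $\lambda_j=np_j$ and $\lambda(J)=\sum_{j\in J}\lambda_j$. Let $\Pi_x$ be the Poisson law with mean $x$, or the product of such laws if $x$ is a vector. We write $\Pi_x[f]$ for the mean of $f$, and $|x|$ for the sum of the entries of a nonnegative vector $x$. Relative entropy is denoted by $D$. The function
\[
d(x\|y)=D(\Pi_x\|\Pi_y)=x\log(x/y)-x+y
\]
is jointly convex and homogeneous, and $(\sqrt x-\sqrt y)^2\le d(x\|y)\le(x-y)^2/y$. A count $N$ with mean $\nu$ satisfies
\begin{equation}\label{e:mean}
D(N\|\Pi_x)=D(N\|\Pi_\nu)+d(\nu\|x).
\end{equation}

Fix an integer $K\ge0$. Symbols $j\le K$ are \emph{heavy}, and the others are \emph{light}.

\begin{definition}
A \emph{$K$-plan} assigns to each $j$ the joint law of a pair $(X_j,N_j)$. Here $X_j\ge0$ takes finitely many values and $N_j\in\{0,1,\dots\}$. For heavy $j$, $X_j$ is a constant $x_j$ and $N_j$ is Poisson with some mean $\nu_j$. The \emph{costs}
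\[
u_j=D(N_j\|\Pi_{\lambda_j}),\qquad v_j=\sum_x\Prob\{X_j=x\}\,D\big((N_j\mid X_j=x)\,\|\,\Pi_x\big)
\]
must be finite. Put $h_j=u_j+v_j$, $U=\sum u_j$, $V=\sum v_j$, and
\[
A=\sum_j\E(X_j-\lambda_j)_+,\qquad B=\sum_j\E(\lambda_j-X_j)_+,\qquad T=\sum_j\E N_j .
\]
The plan is \emph{feasible} if $A=B=n\eps$ and $T=n$. Let $\cE_K=\inf\max\{U,V\}$ over feasible $K$-plans.
\end{definition}

One should think of $X_j$ as $nq_j$. The costs $U$ and $V$ measure how unlikely the counts are under the null and under the alternative. The heavy symbols are kept deterministic because no law of large numbers applies to them.

\section{Generalized Error Exponents}\label{s:main}

\begin{theorem}[Achievability]\label{t:ach}
Let $u,v\ge0$, and suppose that no feasible $K$-plan has $U\le u$ and $V\le v$. Then there is a test, based on at most $2^K$ separable statistics, with
\[
P_F\le2^Ke^{-u+C\sqrt{1+u+v}},\qquad P_M\le e^{-v+C\sqrt{1+u+v}} .
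\]
\end{theorem}

For the converse we consider a sequence of problems together with a normalization $r$. All of $n,m,p,\eps,K,r$ may vary along the sequence in any way, so the asymptotic statements below are uniform.

\begin{assumption}\label{a:K}
We have $r\to\infty$, and either (a) $K\to\infty$ and $K=o(r)$, or (b) $K=0$ and $p_1\to0$.
\end{assumption}

Option (a) places no restriction on the problem, since we are free to choose $K$.

\begin{theorem}[Converse]\label{t:conv}
Under Assumption~\ref{a:K}, every sequence of feasible $K$-plans with $U+V=O(r)$ satisfies
\[
\inf_\phi\,\big(e^UP_F+e^VP_M\big)\ge e^{-o(r)} .
\]
\end{theorem}

Following \cite{HM}, define $J_F(\phi)=-\limsup r^{-1}\log P_F$ and $J_M(\phi)=-\limsup r^{-1}\log P_M$.

\begin{corollary}\label{c:main}
\begin{enumerate}[(i)]
\item Let Assumption~\ref{a:K} hold, and let $J_F,J_M>0$. A test with $J_F(\phi)\ge J_F$ and $J_M(\phi)\ge J_M$ exists if and only if, for each $\theta<1$, eventually no feasible $K$-plan has $U\le\theta rJ_F$ and $V\le\theta rJ_M$.
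\item If Assumption~\ref{a:K} holds with $r=\log(1/P_e^*)$, then $\log(1/P_e^*)=(1+o(1))\,\cE_K$.
\item If Assumption~\ref{a:K} holds with $r=\log(1/\delta)$, then
\[
n^*(p,\eps,\delta)=(1+o(1))\min\{n:\cE_K(n)\ge\log(1/\delta)\}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
If the condition in (i) holds, apply Theorem~\ref{t:ach} with $\theta\to1$ slowly. If it fails, apply Theorem~\ref{t:conv} along a subsequence.

In (ii), Theorem~\ref{t:ach} gives $\cE_K\le(1+o(1))r$, and Theorem~\ref{t:conv} gives $\cE_K\ge(1-o(1))r$.

In (iii), the same reasoning gives $\cE_K(n^*-1)\le(1+o(1))r$ and $\cE_K(n^*)\ge(1-o(1))r$. Also $n^*\to\infty$ by \eqref{e:triv}. So it suffices to show that $\cE_K(n)/n$ is nondecreasing. Let $t\circ N$ denote the count obtained by keeping each of $N$ points with probability $t$. Yu's thinning lemma \cite{Yu} states that $D(t\circ N\|\Pi_{t\nu})\le tD(N\|\Pi_\nu)$ for $\nu=\E N$. By \eqref{e:mean}, the pairs $(tX_j,t\circ N_j)$ therefore form a feasible plan for $tn$ samples, with costs at most $tU$ and $tV$.
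\end{proof}

For uniform $p$ with $m\to\infty$ we may take $K=0$. The costs are convex in the law of $(X_j,N_j)$, so the $m$ laws can be replaced by their average. Hence, with $\lambda=n/m$, whenever $P_e^*\to0$ we have
\[
\log\frac1{P_e^*}=(1+o(1))\,m\,\inf\big\{\max\{u_1,v_1\}:\ \E X_1=\E N_1=\lambda,\ \E|X_1-\lambda|=2\eps\lambda\big\}.
\]
This holds at every ratio $n/m$.

\section{The Proper Normalization}\label{s:norm}

Let $\psi(\lambda,a)=\min\{\lambda a^2,\ \lambda^2a^4/(1-a)\}$, with $\psi(\lambda,1)=\lambda$. Define
\[
r^*=\inf\Big\{\frac{nt^2}{\eps}+\sum_{j\ge2}\psi(np_j,a_j)\Big\},\qquad
\Phi=\inf\Big\{\frac{t^2}{\eps}+\Big(\sum_{j\ge2}\frac{p_j^2a_j^4}{1-a_j}\Big)^{1/2}\Big\}.
\]
Both infima are over $t\ge0$ and $a_j\in[0,1)$ with $t+\sum_{j\ge2}p_ja_j=\eps$. Here $a_j$ is the average fraction of its mass that symbol $j$ loses, and $t$ is a mass that is moved deterministically.

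\begin{theorem}\label{t:norm}
For all $p$, $n$ and $\eps$ satisfying Assumption~\ref{a:eps},
\begin{equation}\label{e:order}
1+\log(1/P_e^*)\asymp1+r^* .
\end{equation}
Consequently $n^*(p,\eps,\delta)\asymp\min\{n:r^*(n)\ge\log(1/\delta)\}$ for all $\delta\le1/3$, and $n^*(p,\eps,1/3)\asymp1/\Phi$.
\end{theorem}

Thus a consistent test exists exactly when $r^*\to\infty$, and then $K=\lfloor\sqrt{r^*}\rfloor$ is a valid choice in Corollary~\ref{c:main}(ii). For uniform $p$ we get $r^*\asymp\min\{n\eps^2,n^2\eps^4/m\}$.

The factor $1/(1-a_j)$ and the variable $t$ both matter. Let $p_1=1/2$, and let the other $m-1$ symbols be equiprobable. Then $n^*(p,\eps,1/3)$ has order $\sqrt m$ for fixed $\eps<1/2$, and it is bounded for fixed $\eps>1/2$. At $\eps=1/2$ we have $\Phi\asymp\min_t\{t^2+(mt)^{-1/2}\}$, so the sample complexity has order $m^{2/5}$.

\section{Explicit Exponents and Worst-Case Distributions}\label{s:expl}

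Call a sequence of pairs $(u,v)$ of size $O(r)$ \emph{optimal at scale $r$} if two conditions hold. Some test has $P_F\le e^{-u+o(r)}$ and $P_M\le e^{-v+o(r)}$, and every test has $e^uP_F+e^vP_M\ge e^{-o(r)}$.

For $a\le1/2$, let $W_a=1\pm2a$ with equal probabilities. For $1/2<a<1$, let $W_a=1/(1-a)$ with probability $1-a$, and $W_a=0$ otherwise. These are the bi-uniform profiles of \cite{HM}. They satisfy $\E W_a=1$, $\E(1-W_a)_+=a$ and
\[
\kappa(a):=\E W_a^2=\begin{cases}1+4a^2,&a\le1/2,\\ 1/(1-a),&a>1/2.\end{cases}
\]

\subsection{Uniform null with $n\asymp m/\eps^2$}

Let $G_0$ be the standard normal density. Let $G_1$ be the equal mixture of the normal densities with means $\pm\mu$ and variance one, and let $G_s$ be the density proportional to $G_0^{1-s}G_1^s$.

\begin{theorem}\label{t:crit}
Let $p$ be uniform, $m\to\infty$, $\eps\to0$ and $2\eps\sqrt{n/m}\to\mu\in(0,\infty)$. For each $s\in(0,1)$, the pair $\big(mD(G_s\|G_0),\,mD(G_s\|G_1)\big)$ is optimal at scale $m$. In particular,
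\[
\frac1m\log\frac1{P_e^*}\to\max_{0\le s\le1}\Big\{\frac{s\mu^2}2-\log\int\cosh^s(\mu z)\,G_0(z)\,dz\Big\}.
\]
\end{theorem}

The limit is the Chernoff information between $G_0$ and $G_1$. Symmetric two-point priors of this kind are classical in Gaussian signal detection \cite{IS}.

\subsection{Non-uniform null in the small sample case}

\begin{theorem}\label{t:small}
Let $np_1\to0$ and $r=n^2\sum_jp_j^2\to\infty$. Fix $s\in(0,1)$ and put $g_s(a)=1-s+s\kappa(a)-\kappa(a)^s$. Let $(a_j)\in[0,1)^m$ minimize $\sum p_j^2g_s(a_j)$ subject to $\sum p_ja_j\ge\eps$. Then the pair
\[
\Big(\frac{n^2}2\sum_jp_j^2\,d\big(\kappa(a_j)^s\,\|\,1\big),\ \ \frac{n^2}2\sum_jp_j^2\,d\big(\kappa(a_j)^s\,\|\,\kappa(a_j)\big)\Big)
\]
is optimal at scale $r$.
\end{theorem}

If $mp_1=O(1)$ and $\eps$ is fixed, then $r$ and both coordinates have order $n^2/m$. For uniform $p$ we have $a_j=\eps$, and the substitution $\kappa(\eps)^s=1+\tau$ gives the curve $(J_F^*(\tau),J_M^*(\tau))$ of \cite{HM}.

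\section{Conclusions and Discussions}\label{s:conc}

One program governs the error exponents for large samples, small samples and every mixture of the two. Three limitations remain.
\begin{enumerate}
\item Assumption~\ref{a:eps} cannot be dropped from Theorem~\ref{t:conv}. Take $n=1$, $p=(1-\delta,\delta)$ and $\eps=1-2\delta$, with $\delta\to0$. Then $P_e^*\le\delta$. However, the plan $x=(\delta,1-\delta)$, $\nu=(\frac12,\frac12)$ is feasible and has $U=V\sim\frac12\log(1/\delta)$. We do not treat $\eps\to1$.
\item The error terms are $o(u+v)$. If the two exponents have different orders, the theorems do not resolve the smaller one.
\item The statistics in Theorem~\ref{t:ach} come from a finite-dimensional separation argument. We make no claim about the time needed to compute them.
\end{enumerate}

\appendices
\section*{Organization of the Appendix}

Appendix~\ref{x:plans} contains three lemmas on plans. Theorems~\ref{t:ach} and~\ref{t:conv} are proved from them in Appendices~\ref{x:ach} and~\ref{x:conv}. Appendices~\ref{x:norm} and~\ref{x:expl} evaluate the program and are independent of each other.

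\section{Properties of Plans}\label{x:plans}

To \emph{mix} two plans, mix the joint laws of each light symbol and take the same convex combination of $(x_j,\nu_j)$ for each heavy symbol. Under mixing, $U$ and $V$ are convex and $T$ is affine. The quantities $A$ and $B$ are affine if the two values of each heavy $x_j$ lie weakly on the same side of $\lambda_j$. The \emph{null plan}, given by $X_j=\lambda_j$ and $N_j\sim\Pi_{\lambda_j}$, has $U=V=A=B=0$ and $T=n$.

\begin{lemma}\label{l:normalize}
If a $K$-plan has $A,B\ge n\eps$ and $T\ge n$, then some feasible $K$-plan has costs no larger.
\end{lemma}

\begin{proof}
Thin all counts with $t=n/T$. By data processing, their costs relative to the means $t\lambda_j$ and $tX_j$ are at most $U$ and $V$. The thinned counts have total mean $n$. By \eqref{e:mean}, among common rescalings of the reference means, the cost is smallest when those means also have total expectation $n$. We may therefore use $\lambda_j$ and $sX_j$, where $s=n/\sum\E X_j$.

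Now $A=B$. Moreover, $A$ has not decreased if $s\ge1$, and $B$ has not decreased if $s\le1$. Mixing with the null plan gives $A=B=n\eps$.
\end{proof}

The next lemma concerns one symbol, so we drop the index. Let $R$ be the law of $(X,N)$, and put
\[
\ell=\log\frac{R(N)}{\Pi_\lambda(N)},\quad \ell'=\log\frac{R(N\mid X)}{\Pi_X(N)},\quad
\zeta'=\ell'\ind\{\ell'>1\},\quad \zeta=\ell\,\ind\{\ell>1\}+\zeta' .
\]
Then $\E\ell=u$ and $\E\ell'=v$.

\begin{lemma}\label{l:one}
\begin{enumerate}[(i)]
\item Both $\sqrt{\E N}$ and $\sqrt{\E X}$ are within $\sqrt{2h}$ of $\sqrt\lambda$.
\item We have $\E\zeta\le Ch$. For $M\ge1$, $\ \E[\ell^2;\ell\le M]+\E[\ell'^2;\ell'\le M]\le CMh$.
\item For each $\eta\in(0,1]$ there is $\xi=\xi(X,N)\ge0$ with $\E\xi^2\le C_\eta(\lambda+h+\lambda h)$ and
\[
|N-\lambda|\le\xi+\eta\zeta,\qquad |X-\lambda|\le\xi+\eta\zeta+\zeta' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
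Part (i) follows from $d(\E N\|\lambda)\le u$ and $d(\E N\|\E X)\le v$.

For (ii), let $g(t)=t-1+e^{-t}$. Then $\E g(\ell)\le u$ and $\E g(\ell')\le v$. Also $t\le Cg(t)$ for $t>1$, and $t^2\le CMg(t)$ for $t\le M$.

For (iii), let $\theta=(\eta/6)^2$ and $I_x(k)=\min\{d(k\|x)/(1+\theta),\ |k-x|/\theta\}$. We claim that
\[
\Pi_x\big[(k-x)^2e^{I_x(k)}\big]\le C_\eta x .
\]
For $x\le1$, use the second term of the minimum and sum the series. For $x>1$, use the first term and H\"older's inequality. The required moments come from the Chernoff bound $\Pi_x\{d(k\|x)\ge t\}\le2e^{-t}$ and from $\Pi_x[(k-x)^{2i}]\le C_ix^i$.

Put $\xi_0=|N-\lambda|\ind\{\zeta\le I_\lambda(N)\}$ and $\xi_1=|N-X|\ind\{\zeta'\le I_X(N)\}$. Since $\ell\le1+\zeta$ and $\ell'\le1+\zeta'$, the claim gives $\E\xi_0^2\le C_\eta\lambda$ and $\E\xi_1^2\le C_\eta\E X$.

The function $d(\cdot\|1)$ is quadratic near $1$ and superlinear at infinity. Hence $|k-\lambda|\le C_\eta\sqrt{\lambda\,d(k\|\lambda)}+\theta d(k\|\lambda)/2$, and
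\[
|N-\lambda|\le\xi_0+C_\eta\sqrt{\lambda\zeta}+\theta\zeta .
\]
If $\zeta'>I_X(N)$, then either $|X-N|\le\theta\zeta'$ or $(\sqrt X-\sqrt N)^2\le(1+\theta)\zeta'$. Hence
\[
|X-N|\le\xi_1+3\sqrt{N\zeta}+(1+\theta)\zeta' .
\]
Finally, $3\sqrt{N\zeta}\le3\sqrt{\lambda\zeta}+2\sqrt\theta\,\zeta+2|N-\lambda|/\sqrt\theta$. So (iii) holds with $\xi=C_\eta(\xi_0+\xi_1+\sqrt{\lambda\zeta})$.
\end{proof}

\begin{lemma}[Margins]\label{l:slack}
Let $L\ge1$. There are constants $c_0,C_0$, depending only on $\gamma$ and $L$, with the following property. Suppose a $K$-plan has $B\le(1-\gamma)n$ and $U+V\le r\le Ln$. Let $\Lambda$ be the sum of $\lambda_j$ over light symbols, and $\Lambda'$ the sum over light symbols with $\lambda_j>C_0$. Then for each $\eta\in(0,1]$ there is a $K$-plan with
\begin{gather*}
U'\le U+C_0\eta r,\qquad V'\le V+C_0\eta r,\qquad T'\ge T+c_0\eta\sqrt{rn},\\
A'\ge A+\eta\big(c_0\sqrt{r\Lambda}-C_0r\big)_+,\qquad B'\ge B+\eta\big(c_0\sqrt{r\Lambda'}-C_0r\big)_+ .
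\end{gather*}
If no heavy symbol has $x_j>\lambda_j$, then $\Lambda'$ may be replaced by $n$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $L$. No heavy $x_j$ will change sides, so by mixing it suffices to treat $\eta=1$.

Let $y_j=\E\min\{X_j,\lambda_j\}$ and $\rho=\gamma/4$. Call $j$ \emph{costly} if $h_j>(L/\rho)\lambda_j$. Call any other symbol \emph{saturated} if $y_j<\rho\lambda_j$, and \emph{regular} otherwise. The mass of a set $J$ means $\lambda(J)$. The costly symbols have mass at most $\min\{r,\rho n\}$. Since $\sum y_j=n-B\ge\gamma n$, the regular symbols have mass at least $\gamma n/2$.

By Lemma~\ref{l:one}, a symbol that is not costly satisfies
\begin{equation}\label{e:dev}
\E|X-\lambda|+\E|N-\lambda|\le C_1\min\big\{\lambda,\sqrt{\lambda(1+h)}\big\},
\end{equation}
with $C_1\ge1$. For a saturated symbol the left side is at least $3\lambda/4$, so $\lambda\le C(1+h)$. Thus the saturated symbols with $\lambda_j>C_0$ have mass $O(r)$, provided $C_0$ is large.

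\emph{Regular light symbols.} Let $\lambda>0$ and $\tau\in(0,1]$. We raise the contributions of the symbol to $A$, $B$ and $T$ by at least $\rho\tau\lambda/2$ each, at a new cost of at most $C(h+\tau^2\lambda)$.

Put $g=\max\{1,h,\tau^2\lambda\}$ and $\alpha=\min\{\lambda,\sqrt{\lambda g}\}$. The right side of \eqref{e:dev} is at most $b:=2C_1\alpha$. Define a law $S$ under which $N\sim\Pi_X$ given $X$, with $X$ chosen as follows.
\begin{itemize}
\item If $4b\le\lambda$, then $X$ equals $\lambda-4b$ or $\lambda+8b$ with equal probabilities.
\item Otherwise, $X=2(C_1+2)\lambda/\rho$ with probability $\rho/2$, and $X=0$ with the remaining probability.
\end{itemize}
In both cases $|X-\lambda|\le C\alpha$. By \eqref{e:dev} and $y\ge\rho\lambda$, each of the three contributions is larger under $S$ than under $R$ by at least $\rho\alpha/2$. Replace $R$ by $(1-\pi)R+\pi S$, where $\pi=\tau\lambda/\alpha\le1$. This gives the stated gains and does not increase $v$.

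If $g>1$, convexity bounds the new $u$ by $u+C\alpha^2/\lambda\le C(h+\tau^2\lambda)$. If $g=1$, then $\alpha^2\le\lambda$, and the count marginal $S_N$ satisfies $\chi^2(S_N\|\Pi_\lambda)\le e^{C\alpha^2/\lambda}-1\le C\alpha^2/\lambda$. Since $d(t\|1)\asymp|t-1|\log(1+|t-1|)$, we have $d(t+z\|1)\le C(d(t\|1)+z^2)$ for $t,t+z\ge0$. Apply this pointwise with $t=(1-\pi)R_N/\Pi_\lambda+\pi$ and $z=\pi(S_N/\Pi_\lambda-1)$. The new $u$ is at most $C(u+\pi^2\alpha^2/\lambda)=C(u+\tau^2\lambda)$.

\emph{Regular heavy symbols.} Raise $\nu$ by $\tau\lambda$. If $x\le\lambda$, also lower $x$ by $\rho\tau\lambda/2$. The new $x$ is at least $\rho\lambda/2$, and originally $|x-\lambda|+|\nu-\lambda|\le C\sqrt{\lambda h}$. The bound $d(x\|y)\le(x-y)^2/y$ shows that the new cost is at most $C(h+\tau^2\lambda)$.

\emph{Saturated light symbols.} Let $\bar x$ and $\bar k$ be the sums of $\E[X_j;X_j\ge\lambda_j]$ and $\E[N_j;X_j\ge\lambda_j]$ over these symbols. If $\bar x>0$, multiply $X_j$ by $1+t$ on the event $\{X_j\ge\lambda_j\}$, where $t=\sqrt{r/\bar x}$. This raises $A$ by $\sqrt{r\bar x}$ and leaves $B$, $T$ and $U$ unchanged. Since $d(\bar k\|\bar x)\le r$, we have $\bar x-\bar k\le2\sqrt{r\bar x}$. So $V$ changes by $t\bar x-\bar k\log(1+t)\le3r$. By Lemma~\ref{l:one}(i), $\E X_j-y_j\ge\lambda_j/4-2h_j$. Hence these symbols have mass at most $4\bar x+8r$.

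Let $\Lambda_0$ be the mass of the regular light symbols. Use $\tau=\min\{1,\sqrt{r/\Lambda_0}\}$ for them, and $\tau=\min\{1,\sqrt{r/n}\}$ for the regular heavy symbols. The total cost is $O(r)$. Every regular symbol has $\tau\ge c\sqrt{r/n}$, which gives the bound on $T'$ and the last assertion of the lemma. The regular light symbols add at least $c(\sqrt{r\Lambda_0}-r)_+$ to $A$ and to $B$. The remaining bounds follow from $\Lambda\le\Lambda_0+4\bar x+Cr$ and $\Lambda'\le\Lambda_0+Cr$.
\end{proof}

\section{Proof of Theorem~\ref{t:ach}}\label{x:ach}

Put $r=1+u+v$. We may assume that $r$ exceeds a large constant. Let $\mathcal W=[n-\sqrt n,n]$ if $r\le n$, and $\mathcal W=\{n\}$ otherwise. In both cases $\Pi_n(\mathcal W)\ge c/\sqrt r$. The test draws $n'$ from $\Pi_n$ conditioned on $\mathcal W$, and uses only the first $n'$ samples. Under $q$, the vector of counts then has law $\Pi_{nq}$ conditioned on $|k|\in\mathcal W$.

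Put $u'=u-C_2\sqrt r$ and $v'=v-C_2\sqrt r$, where $C_2=C_0/c_0$ comes from Lemma~\ref{l:slack} with $L=1$. Let $\mathcal M$ be the set of $m$-tuples $(\mu_j)$ of laws on $\{0,\dots,n\}$ whose means have their sum in $\mathcal W$. For a pattern $\sigma$ of signs on the heavy symbols, let $\cQ_\sigma$ consist of those $q\in\cQ$ with $\sigma_j(q_j-p_j)\ge0$ for all heavy $j$. Define
\begin{align*}
\mathcal C_0&=\Big\{\mu\in\mathcal M:\sum_jD(\mu_j\|\Pi_{\lambda_j})\le u'\Big\},\\
\mathcal C_\sigma&=\operatorname{conv}\Big\{\mu\in\mathcal M:\sum_jD(\mu_j\|\Pi_{nq_j})\le v'\text{ for some }q\in\cQ_\sigma\Big\}.
\end{align*}
These sets are convex, and they are compact by lower semicontinuity.

We claim that $\mathcal C_0$ and $\mathcal C_\sigma$ are disjoint. Suppose that $\mathcal C_0$ contains a finite convex combination $\sum_i\theta_i\mu^i$ of generators of $\mathcal C_\sigma$, with witnesses $q^i$. Draw $i$ with probability $\theta_i$, and let $X_j=nq_j^i$ and $N_j\sim\mu_j^i$. For heavy $j$, pass to $x_j=\E X_j$ and $\nu_j=\E N_j$. By convexity and \eqref{e:mean}, this is a $K$-plan with $U\le u'$, $V\le v'$ and $T\in\mathcal W$. The signs on the heavy symbols are fixed, so $A=B\ge n\eps$.

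Mix with the null plan to get $A=B=n\eps$. If $r>n$, the plan is now feasible. If $r\le n$, apply Lemma~\ref{l:slack} with $\eta=1/(c_0\sqrt r)$ to get $T\ge n$, and then apply Lemma~\ref{l:normalize}. Either way we obtain a feasible plan with $U\le u$ and $V\le v$, contrary to the hypothesis.

By strict separation there is a statistic $S_\sigma(k)=\sum_jf_{\sigma,j}(k_j)$ whose mean $\sum_j\mu_j[f_{\sigma,j}]$ is negative on $\mathcal C_0$ and positive on $\mathcal C_\sigma$. If either set is empty, a constant statistic will do. The test rejects when $\max_\sigma S_\sigma\ge0$.

Condition $\Pi_\lambda$ on the event $F=\{S_\sigma\ge0,\ |k|\in\mathcal W\}$, if this event has positive probability. The resulting marginals $\mu$ lie in $\mathcal M\setminus\mathcal C_0$. Since $\Pi_\lambda$ is a product measure,
\[
-\log\Pi_\lambda(F)=D\big(\Pi_\lambda(\cdot\mid F)\,\|\,\Pi_\lambda\big)\ge\sum_jD(\mu_j\|\Pi_{\lambda_j})>u' .
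\]
In the same way, $\Pi_{nq}\{S_\sigma<0,\ |k|\in\mathcal W\}\le e^{-v'}$ for $q\in\cQ_\sigma$. Hence $P_F\le2^Ke^{-u'}/\Pi_n(\mathcal W)$ and $P_M\le e^{-v'}/\Pi_n(\mathcal W)$. \qed

\section{Proof of Theorem~\ref{t:conv}}\label{x:conv}

After rescaling $r$ we may assume that $U+V\le r$. We may also pass to subsequences. If $r/n\to\infty$, the theorem follows from \eqref{e:triv}, so assume that $r\le Ln$.

Let $\lambda_*$ be the largest light $\lambda_j$, or zero if there is no light symbol. Assumption~\ref{a:K} gives $\lambda_*=o(n)$. We may assume that one of the following holds:
\[
\text{Case I: }\ \lambda_*=o(r);\qquad\qquad\text{Case II: }\ r=O(\lambda_*).
\]
Fix a small $\eta>0$. It suffices to prove the lower bound $e^{-C\eta r}$ eventually. In this appendix $c$ and $C$ may depend on $L$, but not on $\eta$.

\subsection{Creating margins}

We first modify the plan so that $U$ and $V$ grow by at most $C\eta r$, while
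\[
T\ge n+c\eta\sqrt{rn},\qquad A,B\ge n\eps ,
\]
and, for some sequence $\omega\to\infty$,
\begin{align}
&\text{Case I:}&A&\ge n\eps+\omega\sqrt\Lambda-C\eta r;\label{e:mI}\\
&\text{Case II:}&A&\ge n\eps+\omega\sqrt{\Lambda+\lambda_*r},\qquad B\ge n\eps+\omega\sqrt{\Lambda'+\lambda_*r}.\label{e:mII}
\end{align}
Apply Lemma~\ref{l:slack}. This settles Case I. It also settles Case II when $K=0$, because then both margins are at least $\eta(c_0\sqrt{rn}-C_0r)$ and $r=O(\lambda_*)=o(n)$.

In Case II with $K\to\infty$ we need one more step. At least $K/2$ heavy symbols have $x_j$ weakly on the same side of $\lambda_j$. Let $l=\lfloor\sqrt K\rfloor$. The $2l$ cheapest of these symbols have total cost $o(r)$. Let $J_1$ consist of the $l$ among them with the largest $\lambda_j$, and let $J_2$ consist of the other $l$. Then $\lambda(J_1)\ge\lambda(J_2)\ge l\lambda_*\gg r$. By Lemma~\ref{l:one}(i) and the Cauchy--Schwarz inequality,
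\[
\sum_{j\in J_1\cup J_2}\big(|x_j-\lambda_j|+|\nu_j-\lambda_j|\big)=o\big(\sqrt{r\lambda(J_1)}\big).
\]
For $j\in J_i$, reset $\nu_j=\lambda_j$ and $x_j=\lambda_j\big(1\pm\sqrt{\eta r/\lambda(J_i)}\big)$. Choose the signs so that $J_1$ stays on its original side and $J_2$ moves to the other side. The added cost is at most $C\eta r$, and $T$ changes by $o(\sqrt{rn})$. Each of $A$ and $B$ gains at least $(1-o(1))\sqrt{\eta rl\lambda_*}$. Since $r=O(\sqrt{\lambda_*r})$, this proves \eqref{e:mII}.

From now on, all quantities refer to the modified plan.

\subsection{Drawing an alternative and a sample}

Call a light symbol \emph{small} if we are in Case I, or if we are in Case II and $\lambda_j\le C_0$. All small symbols satisfy $\lambda_j\le\bar\lambda$ for some $\bar\lambda=o(r)$. If there are small symbols, let $j^*$ be one with the largest $y_j=\E\min\{X_j,\lambda_j\}$.

Draw the pairs $(X_j,N_j)$ independently from the plan, and let $M=\eta^4r$. Call $j$ \emph{bad} if $j=j^*$, or if $j$ is light and $\zeta_j>M$. All other symbols are \emph{good}. Let $b_j$ be the probability that $j$ is bad. By Lemma~\ref{l:one}(ii),
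\[
\beta:=\sum_jb_j\le C\eta^{-4},\qquad w:=\sum_j\E[\zeta_j';\,j\text{ bad}]\le Cr .
\]
Overwrite each bad pair by $(0,0)$ if $j$ is small. Otherwise overwrite it by $\lambda_j$ and a fresh $\Pi_{\lambda_j}$ count. Call the result $(\tilde X,\tilde N)$. We show that the following hold together on an event $\mathcal G$ of probability $e^{-o(r)}$:
\begin{gather}
\sum_{j\text{ good}}\ell_j+\bar\lambda\,\#\{j\text{ bad}\}\le U+C\eta r,\qquad \sum_{j\text{ good}}\ell_j'\le V-w+C\eta r,\label{e:llr}\\
|\tilde N|\ge n,\label{e:count}\\
\sum_j(\lambda_j-\tilde X_j)_+\ge n\eps,\qquad\sum_j(\tilde X_j-\lambda_j)_+\ge n\eps-w'.\label{e:tv}
\end{gather}
Here $w'=w+C\eta r$ in Case I when there are light symbols, and $w'=0$ otherwise.

\emph{Heavy symbols.} For a suitable absolute constant $C$, we have $\Pi_\nu\{\nu-C\sqrt\nu\le k\le\nu\}\ge c$ for all $\nu$. This follows from the central limit theorem for large $\nu$, and from the atom at zero for bounded $\nu$. So all heavy counts lie in these intervals with probability at least $c^K=e^{-o(r)}$. In that event,
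\[
\ell_j-u_j=(N_j-\nu_j)\log(\nu_j/\lambda_j)\le C(\sqrt{\lambda_j}-\sqrt{\nu_j})_+\le C\sqrt{u_j},
\]
and likewise $\ell_j'-v_j\le C\sqrt{v_j}$. These excesses sum to $O(\sqrt{Kr})=o(r)$. The heavy counts fall short of their total mean by $O(\sqrt{Kn})=o(\sqrt{rn})$.

\emph{Light symbols.} These are independent of the heavy ones. We use the inequalities of Chebyshev and Markov seven times, each time with failure probability at most $1/1000$.

By Lemma~\ref{l:one}(ii) and Cauchy--Schwarz, $\sum_j\E[(\ell_j)_-+(\ell_j')_-;\,j\text{ bad}]\le C\sqrt{\beta r}=o(r)$. So the sums of $\ell_j$ and $\ell_j'$ over good light symbols have means at most $\sum_{j>K}u_j+o(r)$ and $\sum_{j>K}v_j-w+o(r)$. Their variances are at most $CMr=C\eta^4r^2$. The number of bad symbols is at most $1000\beta$. This gives \eqref{e:llr}.

Next apply Lemma~\ref{l:one}(iii) with $\eta^2$ in place of $\eta$. Let $J$ be a set of light symbols and let $\iota\in\{0,1\}$. Suppose that $Y_j$ is a function of $(X_j,N_j)$ with $|Y_j|\le\xi_j+\eta^2\zeta_j+\iota\zeta_j'$. Then
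\[
\E[|Y_j|;\,j\text{ bad}]\le\sqrt{b_j\E\xi_j^2}+\eta^2\E\zeta_j+\iota\E[\zeta_j';\,j\text{ bad}],\qquad
\E[Y_j^2;\,j\text{ good}]\le2\E\xi_j^2+8M\E\zeta_j .
\]
Chebyshev's inequality therefore gives
\begin{equation}\label{e:cheb}
\sum_{j\in J\text{ good}}Y_j\ge\sum_{j\in J}\E Y_j-\iota w-C\eta^2r-C_\eta\sqrt{\lambda(J)+r+\lambda_*r}.
\end{equation}
We use \eqref{e:cheb} three times.
\begin{itemize}
\item Take $Y_j=N_j-\lambda_j$ and $\iota=0$ on all light symbols. The overwritten small symbols contribute at least $-1000\beta\bar\lambda$ to $\sum(\tilde N_j-\lambda_j)$. The other overwritten symbols contribute a centered variable of variance at most $n$. Hence $|\tilde N|\ge T-C\eta^2r-o(\sqrt{rn})$. Since $r\le Ln$, this proves \eqref{e:count} for small $\eta$.
\item Take $Y_j=(X_j-\lambda_j)_+$ and $\iota=1$ on all light symbols. With \eqref{e:mI} or \eqref{e:mII}, this proves the second inequality in \eqref{e:tv}.
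\item In Case II, take $Y_j=(\lambda_j-X_j)_+$ and $\iota=1$ on the light symbols that are not small. Here $\lambda(J)=\Lambda'$, so the loss is covered by the margin for $B$ in \eqref{e:mII}. In Case I there are no such symbols.
\end{itemize}

It remains to treat the small symbols in the first inequality of \eqref{e:tv}. Feige's inequality \cite{Fei} states that independent nonnegative variables $Y_j$, each with mean at most $y$, satisfy
\[
\Prob\Big\{\sum Y_j\le\sum\E Y_j+y\Big\}\ge1/13 .
\]
Apply it to $Y_j=\min\{X_j,\lambda_j\}$ for small $j\ne j^*$, with $y=y_{j^*}$. On small symbols $\tilde X_j\le X_j$, and $\tilde X_{j^*}=0$. So with probability at least $1/13$,
\[
\sum_{j\text{ small}}(\lambda_j-\tilde X_j)_+\ge\sum_{j\text{ small}}\E(\lambda_j-X_j)_+ .
\]
This completes \eqref{e:tv}, and $\Prob(\mathcal G)\ge c^K(1/13-7/1000)$.

\subsection{Change of measure}

Let $x$ satisfy the two inequalities in \eqref{e:tv}. We claim that there is a vector $x'\ge x$ with
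\[
x'/|x'|\in\cQ,\qquad |x'|\le|x|+w+C\eta r .
\]
If $w'=0$, take $x'=x$. Indeed, rescaling $x$ to have sum $n$ either raises all entries or lowers all entries, so one of the two sums in \eqref{e:tv} remains at least $n\eps$. If $w'>0$ and some $x_j\ge\lambda_j$, add $w'$ to that entry and argue in the same way.

Otherwise $x_j<\lambda_j$ for all $j$, so $w'\ge n\eps$ and $|x|\le n(1-\eps)$. We are in Case I and symbol $m$ is light, so $\lambda_m=o(r)$ and $z:=2p_m/\gamma\to0$. Add $n(\eps+z)$ to $x_m$. Then $x_m'/|x'|\ge(\eps+z)/(1+z)\ge\eps+p_m$. This proves the claim.

Fix a test. For a count vector $k$ with $|k|\ge n$, order the points at random and apply the test to the first $n$. Let $\varphi(k)$ be the probability of rejection. Under $\Pi_{x'}$, given $|k|$, the ordered points are i.i.d.\ with law $x'/|x'|$. Also $\Pi_x\le e^{|x'|-|x|}\Pi_{x'}$. Hence, for every $x$ as above,
\begin{equation}\label{e:err}
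\sum_{|k|\ge n}\Pi_\lambda(k)\varphi(k)\le P_F,\qquad\sum_{|k|\ge n}\Pi_x(k)(1-\varphi(k))\le e^{w+C\eta r}P_M .
\end{equation}

Let $\mathcal B$ be the set of bad symbols, and put $b_J=\prod_{j\in J}b_j$, so that $\sum_Jb_J\le e^\beta$. Let $\pi_J$ be the law of $X$ after the entries in $J$ are overwritten. By independence,
\begin{align*}
\Prob\{\tilde N=k,\ \mathcal B=J\}&\le b_J\,\Pi_\lambda(k)\exp\Big\{\sum_{j\notin J}\ell_j(k_j)+\bar\lambda\,\#J\Big\},\\
\Prob\{\tilde X=x,\ \tilde N=k,\ \mathcal B=J\}&\le b_J\,\pi_J(x)\,\Pi_x(k)\exp\Big\{\sum_{j\notin J}\ell_j'(x_j,k_j)\Big\}.
\end{align*}
Combining these bounds with \eqref{e:llr}--\eqref{e:tv} and \eqref{e:err} gives
\[
\Prob(\mathcal G)=\E[\varphi(\tilde N);\mathcal G]+\E[1-\varphi(\tilde N);\mathcal G]\le e^{\beta+C\eta r}\big(e^UP_F+e^VP_M\big).
\]
The term $w$ has cancelled between \eqref{e:llr} and \eqref{e:err}. Since $\Prob(\mathcal G)=e^{-o(r)}$ and $\beta$ is bounded, the theorem follows. \qed

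\section{Proof of Theorem~\ref{t:norm}}\label{x:norm}

\begin{lemma}\label{l:psi}
Consider one symbol with $\lambda>0$.
\begin{enumerate}[(i)]
\item If $\E(\lambda-X)_+=a\lambda$, then $h\ge c\psi(\lambda,a)$.
\item For $a<1$, there is a law with $X=\lambda W_a$, $h\le C\psi(\lambda,a)$ and $\E N\ge\lambda-C\psi(\lambda,a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Q=\E\,\Pi_X$. Squared Hellinger distance is at most relative entropy, and $D(N\|Q)\le v$. So $\sum_k(\sqrt{Q(k)}-\sqrt{\Pi_\lambda(k)})^2\le2h$. For bounded $f$, put $F(x)=\Pi_x[f]$. By Cauchy--Schwarz,
\begin{equation}\label{e:hel}
\big(\E F(X)-F(\lambda)\big)^2\le4h\big(Q[f^2]+\Pi_\lambda[f^2]\big).
\end{equation}

\emph{Suppose that $\lambda\ge1$.} If $h\ge1$, Lemma~\ref{l:one} gives $a\lambda\le C(\sqrt{\lambda h}+h)$, so $h\ge c\lambda a^2$.

If $h<1$, let $k_1=\lfloor\lambda\rfloor$, $k_2=k_1+\lceil\sqrt\lambda\rceil$ and
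\[
f(k)=\frac{\ind\{k\le k_1\}}{\Pi_\lambda(k_1)}+\frac{\ind\{k>k_2\}}{\Pi_\lambda(k_2)}\le C\sqrt\lambda .
\]
Then $F'(x)=e^{\lambda-x}\big[(x/\lambda)^{k_2}-(x/\lambda)^{k_1}\big]$. This has the sign of $x-\lambda$, and its modulus is at least $c|x-\lambda|/\sqrt\lambda$ when $|x-\lambda|\le\sqrt\lambda/2$. So \eqref{e:hel} gives $\theta:=\E\min\{(X-\lambda)^2/\lambda,1\}\le C\sqrt h$. Split according to whether $|X-\lambda|\le\sqrt\lambda$, and use Lemma~\ref{l:one}(iii) on the complementary event:
\[
a\lambda\le\sqrt{\theta\lambda}+\sqrt{\theta\,\E\xi^2}+Ch\le Ch^{1/4}\sqrt\lambda .
\]
Thus $h\ge c\lambda^2a^4\ge c\psi(\lambda,a)$, where the last step uses $\lambda\ge1$.

\emph{Suppose that $\lambda<1$.} Let $f(0)=1-e^\lambda(1-\lambda)$, $f(1)=1-e^\lambda$, and $f(k)=1$ for $k\ge2$. Then
\[
F(x)=1-e^{\lambda-x}(1+x-\lambda)\asymp\min\{(x-\lambda)^2,1\}.
\]
Both $\Pi_x[f^2]$ and $\min\{x^2,1\}$ are at most $C(\lambda^2+F(x))$. With $\bar F=\E F(X)$, \eqref{e:hel} gives $h\ge c\bar F^2/(\lambda^2+\bar F)$. Since $\bar F\ge c\lambda^2a^2$, we get $h\ge c\lambda^2a^4$. This suffices unless $1-a$ is below a small constant.

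In that case, $\Prob\{X\ge\lambda\}\le1-a$ gives
\[
Q(1)=\E[Xe^{-X}]\le(1-a)\lambda+\sqrt{C(1-a)(\lambda^2+\bar F)} .
\]
If $Q(1)\le\Pi_\lambda(1)/2$, the Hellinger bound gives $h\ge c\lambda$. Otherwise $\bar F\ge c\lambda^2/(1-a)$, and so $h\ge c\lambda^2/(1-a)$.

(ii) If $a\le1/2$, take $N\sim\Pi_X$. Then $v=0$ and $u\le\log(1+\chi^2(Q\|\Pi_\lambda))=\log\cosh(4\lambda a^2)\le C\psi$.

If $a>1/2$ and $\lambda\le1-a$, take $N$ Bernoulli with mean $X$. A Bernoulli law with mean $x$ has divergence at most $x^2$ from $\Pi_x$, so $h\le2\lambda^2/(1-a)\le C\psi$.

In the remaining case take $N=0$. Then $h=2\lambda\le C\psi$.
\end{proof}

There are constants $K\ge2$ and $r_0$ such that $\cE_K<r$ and $r\ge r_0$ imply $P_e^*\ge e^{-2r}$. Otherwise each $K$ would admit a counterexample with $r\ge K^2$, contradicting Theorem~\ref{t:conv}. Fix this $K$. Together with Theorem~\ref{t:ach}, we get $1+\log(1/P_e^*)\asymp1+\cE_K$.

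\emph{Lower bound in \eqref{e:order}.} We show that $r^*\le C(U+V)$ for every feasible plan. By continuity we may allow $a_j=1$ in the definition of $r^*$. Put $nt=(\lambda_1-x_1)_+$ and $a_j\lambda_j=\E(\lambda_j-X_j)_+$. Then $t+\sum_{j\ge2}p_ja_j=\eps$, and $\sum_{j\ge2}\psi(\lambda_j,a_j)\le C(U+V)$ by Lemma~\ref{l:psi}.

If $t>0$, then $\sum_{j\ge2}\E X_j=n(1-p_1+t)$. Lemma~\ref{l:one}(i) and Minkowski's inequality give
\[
\frac{nt^2}{1-p_1+t}\le C(U+V).
\]
This suffices if $1-p_1\le3\eps$. Otherwise $\sum_{j\ge2}p_j(1-a_j)\ge\frac23(1-p_1)$, so $\tau:=t/\sum_{j\ge2}p_j(1-a_j)\le1/2$. Replace $t$ by $0$ and $a_j$ by $a_j+\tau(1-a_j)$. Considering $\tau\le a$ and $\tau>a$ separately shows that $\psi(\lambda,a+\tau(1-a))\le32\psi(\lambda,a)+4\lambda\tau^2$. Since $n(1-p_1)\tau^2\le C(U+V)$, the claim follows.

\emph{Upper bound in \eqref{e:order}.} Let $r=r^*+1$, and choose $t$ and $(a_j)$ with objective value at most $r$. If $r\ge c_1n\eps$, where $c_1$ is a small constant, then \eqref{e:triv} gives $\log(1/P_e^*)\le Cr$. So assume that $r<c_1n\eps$.

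Give the light symbols the laws of Lemma~\ref{l:psi}(ii), and give the heavy symbols their null values. This plan has cost $O(r)$, $T\ge n-O(r)$ and $A=B=n\eps-\Delta$, where $\Delta=nt+\sum_{2\le j\le K}\lambda_ja_j$. Since $\lambda a^2\le\max\{1,\psi(\lambda,a)\}$,
\[
\Delta\le K\sqrt{r\max\{n\eps,\lambda_2\}} .
\]
If $\lambda_2\ge n\eps$, set $x_1=\nu_1=\lambda_1-\Delta$ and $x_2=\nu_2=\lambda_2+\Delta$. This costs at most $2\Delta^2/\lambda_2=O(r)$ and makes $A=B=n\eps$. If $\lambda_2<n\eps$, make no change. In that case $\Delta\le K\sqrt{rn\eps}\le n\eps/2$, so $\Lambda\ge n\eps/2$, and no heavy symbol has $x_j>\lambda_j$.

In both cases apply Lemma~\ref{l:slack} with $\eta=L=1$ and with $C_3r$ in place of $r$. If $C_3$ is large, and $c_1$ is then taken small, the result has $A,B\ge n\eps$ and $T\ge n$. Lemma~\ref{l:normalize} gives $\cE_K\le Cr$. This proves \eqref{e:order}.

\emph{Sample complexity.} Let $n_0=\min\{n:r^*(n)\ge\log(1/\delta)\}$. Since $r^*(kn)\ge kr^*(n)$ for $k\ge1$, \eqref{e:order} gives $n^*\le Cn_0$. A majority vote over $k$ blocks of $n^*$ samples has error at most $(4\delta(1-\delta))^{k/2}$. So \eqref{e:order} also gives $n_0\le Cn^*$.

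Finally let $\delta=1/3$. If $n\Phi<1$, then $r^*(n)<1$, so $n_0\ge1/\Phi$. Conversely, suppose that $r^*(n)<1/4$, and take $t,(a_j)$ with objective value below $1/4$. A symbol with $\psi(\lambda_j,a_j)<\lambda_j^2a_j^4/(1-a_j)$ has $1-a_j<\lambda_ja_j^2<1/4$. So the sum $t'$ of $p_ja_j$ over such symbols is at most $\min\{\eps,1/(3n)\}$. Setting these $a_j$ to zero and adding $t'$ to $t$ shows that $n\Phi<2$. Hence $r^*(\lceil2/\Phi\rceil)\ge1/4$ and $n_0\le5\lceil2/\Phi\rceil$. Since $\Phi\le1$, we conclude that $n_0\asymp1/\Phi$. \qed

\section{Proofs of Theorems~\ref{t:crit} and~\ref{t:small}}\label{x:expl}

In both theorems $p_1\to0$, so we take $K=0$. By Theorems~\ref{t:ach} and~\ref{t:conv}, a pair $(u^*,v^*)$ is optimal at scale $r$ if the following hold for a fixed $s\in(0,1)$.
\begin{enumerate}[(A)]
\item Every feasible plan has $(1-s)U+sV\ge(1-s)u^*+sv^*-o(r)$.
\item Some feasible plan has $U\le u^*+o(r)$ and $V\le v^*+o(r)$.
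\end{enumerate}
For (A) we use the next lemma, which is close in spirit to the Chernoff bounds of \cite{DMVW}.

\begin{lemma}\label{l:dual}
Let $f$ be convex on $\{0,1,\dots\}$ with at most linear growth. Then $\Psi(x)=-\log\Pi_x[e^{(s-1)f}]$ is convex, and the costs of one symbol satisfy
\[
(1-s)u+sv\ge-(1-s)\log\Pi_\lambda[e^{sf}]+s\,\E\Psi(X).
\]
\end{lemma}

\begin{proof}
The variational formula for relative entropy gives $u\ge s\E f(N)-\log\Pi_\lambda[e^{sf}]$ and $v\ge(s-1)\E f(N)+\E\Psi(X)$. These combine to give the inequality.

Put $t=e^{(s-1)f}$. Then $1-\Psi'(x)$ is the mean of the nonincreasing function $t(k+1)/t(k)$ under the law proportional to $t(k)x^k/k!$. This law increases stochastically with $x$, so $\Psi'$ is nondecreasing.
\end{proof}

\subsection{Proof of Theorem~\ref{t:crit}}

We may use the same law for all symbols. Put $\lambda=n/m\to\infty$, $z=(k-\lambda)/\sqrt\lambda$ and $x_\pm=\lambda(1\pm2\eps)$. The function $f=\log\big((\Pi_{x_+}+\Pi_{x_-})/(2\Pi_\lambda)\big)$ is convex in $k$. Uniformly in $k$,
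\[
f(k)=f_\infty(z)+o(1)(1+|z|),\qquad f_\infty(z)=\log\frac{G_1(z)}{G_0(z)}=\log\cosh(\mu z)-\frac{\mu^2}2 .
\]
Under $\Pi_{\lambda+y\sqrt\lambda}$, the variable $z$ converges to a normal variable with mean $y$ and variance one, and its exponential moments stay bounded. This justifies the limits below. Put $\mathcal Z=\int e^{sf_\infty}G_0$, so that
\[
(1-s)D(G_s\|G_0)+sD(G_s\|G_1)=-\log\mathcal Z .
\]

(A) We have $\Pi_\lambda[e^{sf}]\to\mathcal Z$. The convex functions $y\mapsto\Psi(\lambda+y\sqrt\lambda)$ converge pointwise to a smooth even function $\Psi_\infty$, with $\Psi_\infty(\mu)=-\log\int e^{(s-1)f_\infty}G_1=-\log\mathcal Z$. By convexity their derivatives converge too. Use the tangent at $\mu$ for $y\ge0$ and the tangent at $-\mu$ for $y<0$. This gives, uniformly in $y$,
\[
\Psi(\lambda+y\sqrt\lambda)\ge-\log\mathcal Z+\Psi_\infty'(\mu)(|y|-\mu)-o(1)(1+|y|).
\]
Feasibility implies $\E|X-\lambda|/\sqrt\lambda\to\mu$. So Lemma~\ref{l:dual} gives $(1-s)u+sv\ge-\log\mathcal Z-o(1)$.

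(B) Let $X=x_\pm$ with equal probabilities. Given $X=x_\pm$, let $N$ have law $\Pi_{x_\pm}e^{(s-1)f+\theta z}/\mathcal Z_\pm$, where $\mathcal Z_\pm$ are normalizing constants. The limit of $\E z$ is strictly increasing in $\theta$ and vanishes at $\theta=0$. So we can choose $\theta\to0$ with $\E z=0$, which makes the plan feasible. Then $\mathcal Z_\pm\to\mathcal Z$, and the law of $z$ tends to $G_s$. Hence
\begin{align*}
v&=(s-1)\E f(N)-\tfrac12\log(\mathcal Z_+\mathcal Z_-)\to D(G_s\|G_1),\\
u&\le s\,\E f(N)-\log\min\{\mathcal Z_+,\mathcal Z_-\}\to D(G_s\|G_0).
\end{align*}
The formula for $P_e^*$ follows by choosing the $s$ that equalizes the two divergences. This $s$ maximizes $-\log\mathcal Z$. \qed

\subsection{Proof of Theorem~\ref{t:small}}

The function $g_s$ is nonnegative, increasing and convex, and
\[
g_s(a)=(1-s)\,d(\kappa(a)^s\|1)+s\,d(\kappa(a)^s\|\kappa(a)).
\]
Comparison with $a_j=\eps$ shows that the pair in the theorem is $O(r)$.

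Fix a small $\delta>0$. Capping the coordinates of a vector $(b_j)\in[0,1]^m$ at $1-\delta$ lowers $\sum p_jb_j$ by at most $\delta$. If the sum was at least $\eps$, mixing with the constant vector $1-\gamma/2$, with weight $2\delta/\gamma$, restores this bound. The mixing adds $O(\delta r)$ to $n^2\sum p_j^2g_s(b_j)$, and mixing the corresponding plans adds $O(\delta r)$ to their costs. Also, $d(\kappa^s\|1)$ and $d(\kappa^s\|\kappa)$ increase with $\kappa\ge1$. By Lemma~\ref{l:normalize}, and letting $\delta\to0$ at the end, it therefore suffices to prove two statements about one symbol. They must hold as $\lambda\to0$, uniformly in $a\in[0,1-\delta]$. Write $\kappa=\kappa(a)$.

\emph{(A) If $\E(\lambda-X)_+\ge a\lambda$, then $(1-s)u+sv\ge\frac{\lambda^2}2(g_s(a)-o(1))$.}

By monotonicity and continuity of $g_s$ we may fix $a>0$. We may also assume that $h=O(\lambda^2)$. Then $W=X/\lambda$ has $\E W\to1$ by Lemma~\ref{l:one}(i). Take $f(k)=(k-1)_+\log\kappa$ in Lemma~\ref{l:dual}. As $x\to0$,
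\[
\log\Pi_x[e^{sf}]\sim(\kappa^s-1)\,x^2/2,\qquad\Psi(x)\sim(1-\kappa^{s-1})\,x^2/2 .
\]
Since $\Psi(x)/x$ is nondecreasing, for each fixed $H$ we have
\[
\Psi(\lambda W)\ge(1-o(1))(1-\kappa^{s-1})\frac{\lambda^2}2\,W\min\{W,H\}.
\]
So it suffices to show that $\liminf\E[W\min\{W,H\}]\ge\kappa-O(1/H)$.

If this expectation is at most $\kappa$, then $\E[W;W>H]\le\kappa/H$. Rescale $W\ind\{W\le H\}$ to a variable $W'$ of mean one. Then $a':=\E(1-W')_+\ge a-O(1/H)-o(1)$. Put $\rho=\Prob\{W'\ge1\}\le1-a'$. As in \cite{HM}, Jensen's inequality on each side of $1$ gives $\E W'^2\ge1+a'^2/(\rho(1-\rho))\ge\kappa(a')$. This proves (A).

\emph{(B) Some law with $X=\lambda W_a$ and $\E N=\lambda$ has $u=\frac{\lambda^2}2d(\kappa^s\|1)+O(\lambda^3)$ and $v=\frac{\lambda^2}2d(\kappa^s\|\kappa)+O(\lambda^3)$.}

Put $t=\kappa^{s-1}$. Given $X=x$, let $N=2$ with probability $tx^2/2$, let $N=1$ with probability $x-tx^2$, and let $N=0$ otherwise. In $D(R\|\Pi)=\sum_kd(R(k)\|\Pi(k))$, the terms with $k\ne2$ contribute $O(\lambda^3)$ to either cost. The term $k=2$ contributes $\frac{\lambda^2}2d(t\kappa\|1)+O(\lambda^3)$ to $u$ and $\frac{\lambda^2}2\kappa\,d(t\|1)+O(\lambda^3)$ to $v$. These are the stated values. \qed

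\end{document}
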